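# A short proof that the Godunov scheme converges to the adapted entropy solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoshal, Jana and Towers proved that a Godunov scheme for $u_t+A(u,x)_x=0$, with $A$ unimodal in $u$ and BV in $x$, converges to the unique adapted entropy solution. We give a short, self-contained proof that works directly with $L^\infty$ data. One triangle inequality shows that the approximations satisfy the entropy inequalities up to $o(1)$. One doubling of variables then gives convergence, existence, uniqueness and time continuity together. No variation bound, compactness theorem or approximation of the data is needed. A separate argument proves almost everywhere convergence without passing to a subsequence, which the earlier proofs do not give.

## 1. The theorem

Consider
$$u_t+A(u,x)_x=0\quad\text{in }\Pi_T=\mathbb R\times(0,T),\qquad u(\cdot,0)=u_0\in L^\infty(\mathbb R),$$
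under the hypotheses of [8]:

- **(H1)** $A(\cdot,x)$ is Lipschitz on bounded sets, uniformly in $x$.
- **(H2)** $|A(u,x)-A(u,y)|\le R(u)|a(x)-a(y)|$, with $R$ continuous and $a\in BV(\mathbb R)$.
- **(H3)** $A(\cdot,x)$ vanishes at a point $u_M(x)$, decreases strictly to its left and increases strictly to its right. Also $A(u,x)\ge\gamma(|u-u_M(x)|)$ for an increasing homeomorphism $\gamma$ of $[0,\infty)$.
- **(H4)** $u_M\in BV(\mathbb R)$.

For $\alpha\ge0$, let $k^-_\alpha(x)\le u_M(x)\le k^+_\alpha(x)$ solve $A(k,x)=\alpha$. An *adapted entropy solution* is a function $u\in L^\infty(\Pi_T)\cap C([0,T];L^1_{\rm loc})$ such that
$$\iint\Big[|u-k_\alpha^\pm|\phi_t+\operatorname{sgn}(u-k^\pm_\alpha)\big(A(u,x)-\alpha\big)\phi_x\Big]dx\,dt+\int|u_0-k_\alpha^\pm|\,\phi(x,0)\,dx\ge0\tag{1}$$
for all $\alpha\ge0$ and all $0\le\phi\in C_c^\infty(\mathbb R\times[0,T))$.

Fix $\lambda>0$. For $h>0$ put $\tau=\lambda h$, $x_j=jh$, $t^n=n\tau$ and $I_j=[x_{j-1/2},x_{j+1/2})$. Let $u_j^0$ be the mean of $u_0$ over $I_j$. The scheme is
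$$u_j^{n+1}=u_j^n-\lambda\big(\bar A^n_{j+1/2}-\bar A^n_{j-1/2}\big),$$
$$\bar A^n_{j+1/2}=\max\big\{A(u_j^n\vee u_M(x_j),x_j),\ A(u_{j+1}^n\wedge u_M(x_{j+1}),x_{j+1})\big\}.$$
Set $u^h=u_j^n$ on $I_j\times[t^n,t^{n+1})$.

Let $K$ bound $A(u_0(x),x)$ and $A(u^0_j,x_j)$ for all $x,j,h$. Such a $K$ exists by (H1), (H3) and (H4). Put $M=\sup_x|k_K^\pm(x)|\le\|u_M\|_\infty+\gamma^{-1}(K)$, and let $L$ be a Lipschitz constant of all the $A(\cdot,x)$ on $[-M,M]$. The CFL condition is
$$\lambda L\le1.$$
This is the condition of [8], except that the bound $A(u_j^0,x_j)\le K$, which is used in [8, Lemma 3.6], is made explicit. Section 5 shows that the theorem is false without that bound.

**Theorem** ([8, Theorem 2.5]). *Assume (H1)–(H4), $u_0\in L^\infty(\mathbb R)$ and $\lambda L\le1$.*

**(a)** *There is exactly one adapted entropy solution $u$. As $h\to0$, $u^h(\cdot,t)\to u(\cdot,t)$ in $L^1_{\rm loc}(\mathbb R)$, uniformly for $t\in[0,T]$.*

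**(b)** *As $h\to0$, $u^h\to u$ almost everywhere in $\Pi_T$.*

### Previous proofs

Audusse and Perthame [2] proved uniqueness of adapted entropy solutions. Panov [14] proved existence and uniqueness through measure-valued solutions, without a scheme. The numerical flux is due to Adimurthi, Jaffré and Veerappa Gowda [1].

The proof in [8] takes eighteen lemmas. It bounds the variation of the singular mapping and imports uniqueness from [14].

The simplest route I know in the literature is that of Ghoshal, Towers and Vaidya [9, §3], [10, §3.1]. For fluxes $g(\Psi(u,x))$ they show that the scheme diminishes the variation of $\Psi$. Their convergence theorem assumes that $\Psi$ is bi-Lipschitz in $u$ and that the CFL number is at most $1/2$.

Besides the cell entropy inequality and a uniqueness theorem proved by doubling variables, both routes need four more steps:

1. a spatial variation bound;
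2. a discrete time-continuity estimate;
3. a compactness theorem;
4. an approximation argument to reach $L^\infty$ data.

### What is new

Sections 2 and 3 prove (a) without any of these four steps. The Godunov flux is a sum of two one-cell terms minus a defect, and a triangle inequality shows that the defect has integral $O(h)$. The doubling argument, which is needed for uniqueness anyway, then shows directly that $(u^h)$ is Cauchy.

Part (a) implies almost everywhere convergence along a subsequence of every sequence of meshes. This is also what the argument of [8] gives: uniqueness of subsequential limits yields $L^1_{\rm loc}$ convergence of the whole family, but not almost everywhere convergence. Thus **Sections 2 and 3 replace the entire earlier proof, including its uniqueness theorem.** Section 4 proves (b) as literally stated, for the whole family. I have not found a proof of this elsewhere.

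Several ideas are borrowed. The change of unknown is Panov's [14], and is applied to the scheme in [9]. The cell entropy inequality is due to Crandall and Majda [6]. Doubling is due to Kružkov [11], and its use for approximate solutions to Kuznetsov [12]; see also [5]. The order of limits follows [2, 14]. Convergence without BV bounds is known in other settings through Young measures or kinetic formulations [4, 7], neither of which is needed here.

## 2. The entropy inequalities hold up to $o(1)$

### Change of unknown

Put
$$\Psi(u,x)=\operatorname{sgn}(u-u_M(x))A(u,x)=A(u\vee u_M(x),x)-A(u\wedge u_M(x),x).$$
This is an increasing homeomorphism of $\mathbb R$ in the variable $u$. Let $\beta(x,\cdot)$ be its inverse, and write $\beta_j=\beta(x_j,\cdot)$. Then $A=|\Psi|$ and $k^\pm_\alpha(x)=\beta(x,\pm\alpha)$. The CFL condition gives
$$\beta(x,l)-\beta(x,k)\ge\lambda(l-k)\qquad(-K\le k\le l\le K).\tag{2}$$

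By (H1), (H2) and the second formula for $\Psi$, we have $|\Psi(u,x)-\Psi(u,y)|\le|\mu(x)-\mu(y)|$ for $|u|\le M$. Here $\mu$ is bounded and nondecreasing: take a multiple of the sum of the variation functions of $a$ and $u_M$. Hence, for $|k|\le K$,
$$\beta(y,k)=\beta(x,k+e)\quad\text{with }|e|\le|\mu(x)-\mu(y)|.\tag{3}$$
Since $\beta(x,\cdot)$ is uniformly continuous on bounded sets,
$$d(x,y):=\max_{|k|\le K}|\beta(x,k)-\beta(y,k)|\to0\quad\text{as }y\to x\tag{4}$$
at every continuity point $x$ of $\mu$, and so for almost every $x$. The function $d$ is bounded. These facts about $d$ hold for any value of $K$.

Write $z^\pm=\max(\pm z,0)$. In the unknown $z=\Psi(u,x)$, the entropy and entropy flux in (1) are, with $k=\pm\alpha$,
$$\eta(x,z,k)=|\beta(x,z)-\beta(x,k)|,\qquad q(z,k)=|z^+-k^+|-|z^--k^-|.$$
Both are symmetric in $(z,k)$, and $q$ does not depend on $x$.

Put $z_0=\Psi(u_0,\cdot)$ and $z_j^n=\Psi(u_j^n,x_j)$, and let $z^h$ be the corresponding step function. The scheme becomes
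$$\beta_j(z_j^{n+1})=\beta_j(z^n_j)-\lambda\big[G(z^n_j,z^n_{j+1})-G(z^n_{j-1},z^n_j)\big],\tag{5}$$
where
$$G(b,c)=\max(b^+,c^-)=b^++c^--m(b,c),\qquad m(b,c)=\min(b^+,c^-).$$

The right side of (5) is nondecreasing in $z^n_{j\pm1}$. Raising $z^n_j$ by $\delta$ within $[-K,K]$ raises the bracket by at most $\delta$, because the changes in $(z_j^n)^+$ and $(z_j^n)^-$ have total size $\delta$. By (2), the scheme is therefore monotone on $[-K,K]$. Constants solve (5), so $|z_j^n|\le K$ for all $j,n$.

### The defect is small

**Lemma 1.** *Let $m^n_{j+1/2}=m(z_j^n,z_{j+1}^n)$. Then $h\tau\sum m^n_{j+1/2}=O(h)$, where the sum runs over the grid points in any fixed bounded set.*

*Proof.* Let $w_j^n=\beta_j(z_j^n)-\beta_j(0)$. Omitting the index $n$, (5) reads
$$w_j^{n+1}=(w_j-\lambda z_j)-\lambda(z_{j+1}^--m_{j+1/2})+\lambda(z_{j-1}^+-m_{j-1/2}).$$
By (2), $|w_j-\lambda z_j|=|w_j|-\lambda|z_j|$. The other two brackets are nonnegative. The triangle inequality gives
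$$\lambda(m_{j-1/2}+m_{j+1/2})\le|w_j|-|w_j^{n+1}|+\lambda(z_{j+1}^--z_j^-)-\lambda(z_j^+-z_{j-1}^+).$$
Summed over a rectangle, the right side telescopes to $O(1/h)$ bounded terms. ∎

Call a uniformly bounded family $(z^h)$ of measurable functions an *approximate solution on $[0,T]$* if, as $h\to0$,
$$\begin{aligned}\int\eta(x,z^h(x,t),k)\phi(x,t)\,dx\le{}&\int\eta(x,z_0,k)\phi(x,0)\,dx\\&+\int_0^t\!\!\int\big[\eta(x,z^h,k)\phi_s+q(z^h,k)\phi_x\big]dx\,ds+o(1).\end{aligned}\tag{E}$$
The error must be uniform over $k\in\mathbb R$, over $t\in[0,T]$, and over any $C^2$-bounded set of functions $\phi(x,s)\ge0$ with a common compact support in $\mathbb R\times[0,T]$.

**Lemma 2.** *The family $(z^h)$ given by the scheme is an approximate solution on every interval $[0,T]$.*

*Proof.* We may assume $|k|\le K$. Moving $k$ beyond $\pm K$ adds a function of $x$ alone to $\eta$ and a constant to $q$, which does not change (E).

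By monotonicity, one step of the scheme takes $z^n\vee k$ to a sequence $\ge z^{n+1}\vee k$, and takes $z^n\wedge k$ to a sequence $\le z^{n+1}\wedge k$. Subtract the corresponding inequalities for $\beta_j$. With $\eta_j^n=\eta(x_j,z_j^n,k)$, this gives
$$\eta_j^{n+1}\le\eta_j^n-\lambda(Q^n_{j+1/2}-Q^n_{j-1/2}),\tag{6}$$
where $Q_{j+1/2}=G(z_j\vee k,z_{j+1}\vee k)-G(z_j\wedge k,z_{j+1}\wedge k)$.

Both $m(b\vee k,c\vee k)$ and $m(b\wedge k,c\wedge k)$ lie in $[0,m(b,c)]$, as one checks separately for $k\ge0$ and $k\le0$. Hence
$$\Big|Q_{j+1/2}-\big(|z_j^+-k^+|-|z_{j+1}^--k^-|\big)\Big|\le m_{j+1/2}.\tag{7}$$

Let $\phi_j^n=\phi(x_j,t^n)$ and $N=\lfloor t/\tau\rfloor$. Multiply (6) by $h\phi_j^{n+1}$ and sum by parts:
$$h\sum_j\eta_j^N\phi_j^N\le h\sum_j\eta_j^0\phi_j^0+h\tau\sum_{n<N}\sum_j\Big[\eta_j^n\frac{\phi_j^{n+1}-\phi_j^n}{\tau}+Q_{j+1/2}^n\frac{\phi_{j+1}^{n+1}-\phi_j^{n+1}}{h}\Big].$$
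Replacing $Q$ by the two-term expression in (7) costs $O(h)$, by Lemma 1. Shifting the summation index in its second term moves only the test function, and also costs $O(h)$. The flux is now exactly $q(z_j^n,k)$.

Replacing the values and difference quotients of $\phi$ by $\phi$ and its derivatives costs $O(h)$. Replacing $\beta_j$ by $\beta(x,\cdot)$ on $I_j$ costs $o(1)$, by (4) and dominated convergence. Finally, $u^h(\cdot,0)\to u_0$ in $L^1_{\rm loc}$. All these errors have the required uniformity. ∎

## 3. Approximate solutions are Cauchy

**Lemma 3.** *Let $(z^h)$ and $(\zeta^{h'})$ be approximate solutions on $[0,T]$. For every $T'<T$ and every bounded interval $J$,*
$$\sup_{t\le T'}\int_J\big|\beta(x,z^h(x,t))-\beta(x,\zeta^{h'}(x,t))\big|\,dx\to0\qquad\text{as }h,h'\to0.$$

*Proof.* In this proof, enlarge $K$ so that it bounds both families, and enlarge $L$ and $d$ accordingly. Then $|q(z,k)|\le|z-k|\le L\eta(x,z,k)$ for $|z|,|k|\le K$. We omit the superscripts $h,h'$.

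Let $\psi(x,s)=\chi(|x|+Ls)$, where $\chi\ge0$ is smooth and nonincreasing, equals $1$ on a long initial interval, and vanishes far out. Then $\psi$ is smooth, $\psi=1$ on $J\times[0,T]$, and
$$\eta\psi_s+q\psi_x\le0.\tag{8}$$

Let $\rho$ and $\sigma$ be smooth probability densities supported in $(-\varepsilon,\varepsilon)$ and $(0,\delta)$, where $\varepsilon<1$ and $\delta<T-T'$. Let $B$ be the $1$-neighbourhood of the support of $\psi(\cdot,0)$, and $B'$ the $2$-neighbourhood of $B$. By (4) and continuity of translations in $L^1$,
$$\omega(\varepsilon):=\iint_{B'\times B'}\big[d(x,y)+|u_0(x)-u_0(y)|\big]\rho(x-y)\,dx\,dy\to0\quad\text{as }\varepsilon\to0.$$

*Initial layer.* Use (E) for $\zeta$ with $k=z_0(y)$ and $\phi=\rho(x-y)$, and integrate over the $y$ within distance $1$ of $B$. Since $|\beta(x,z_0(y))-u_0(x)|\le d(x,y)+|u_0(x)-u_0(y)|$, we get
$$\nu(\delta):=\limsup_{h'\to0}\ \sup_{r\le\delta}\int_B|\beta(x,\zeta(x,r))-u_0(x)|\,dx\le2\omega(\varepsilon)+C_\varepsilon\delta.$$
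The left side does not depend on $\varepsilon$. Hence $\nu(\delta)\to0$ as $\delta\to0$.

*Doubling.* For $t\le T'$ put
$$\phi=\psi(x,s)\rho(x-y)\sigma(r-s),\qquad F(t)=\iiint\eta\big(x,z(x,t),\zeta(y,r)\big)\,\phi|_{s=t}\,dx\,dy\,dr.$$

Use (E) for $z(x,s)$ on $[0,t]$ with $k=\zeta(y,r)$, and integrate in $(y,r)$. The left side is $F(t)$. By the triangle inequality, the initial term is at most $\nu(\delta)+\omega(\varepsilon)+o(1)$.

Use (E) for $\zeta(y,r)$ on $[0,T]$ with $k=z(x,s)$, and integrate over $x\in\mathbb R$ and $0<s<t$. Here $\phi$ vanishes at $r=0$ and $r=T$, so there are no boundary terms.

Add the two inequalities. The integrands sum to
$$\big[\eta(x,z,\zeta)\psi_s+q(z,\zeta)\psi_x\big]\rho\sigma+\big[\eta(y,z,\zeta)-\eta(x,z,\zeta)\big]\psi\rho\sigma'.$$
The first bracket is nonpositive by (8). The second has absolute value at most $2d(x,y)$. Therefore
$$\sup_{t\le T'}F(t)\le\nu(\delta)+C_\delta\,\omega(\varepsilon)+o(1).$$

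*Conclusion.* The function
$$S(x,t)=\iint\beta(x,\zeta(y,r))\,\rho(x-y)\,\sigma(r-t)\,dy\,dr$$
does not depend on $z$. Moving the absolute value inside the integral gives
$$\sup_{t\le T'}\int_J|\beta(x,z(x,t))-S(x,t)|\,dx\le\nu(\delta)+C_\delta\,\omega(\varepsilon)+o(1).\tag{9}$$
The same estimate holds with $\zeta$ in place of $z$. Add the two estimates. Let $h,h'\to0$, then $\varepsilon\to0$, then $\delta\to0$. ∎

**Proof of (a).** On $I_j$ we have $|u^h-\beta(x,z^h)|\le d(x,x_j)$, which tends to $0$ in $L^1_{\rm loc}$. Apply Lemmas 2 and 3 on $[0,T+1]$, with both families given by the scheme. They show that $u^h(\cdot,t)$ is Cauchy in $L^1_{\rm loc}$, uniformly for $t\le T$. Let $u$ be the limit; then $|u|\le M$.

Each $S$ is Lipschitz in $t$. By (9), $u$ is a uniform limit of continuous curves in $L^1(J)$, so $u\in C([0,T];L^1_{\rm loc})$. Since $\Psi$ is Lipschitz in $u$, we have $z^h\to z:=\Psi(u,x)$ in $L^1_{\rm loc}$. Passing to the limit in (E) gives (1).

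If $v$ is any adapted entropy solution, then $\Psi(v,x)$ satisfies (E) with no error term. To see this, cut off the test function in (1) at time $t$ and use continuity in time. Lemma 3 then gives $v=u$. ∎

## 4. Almost everywhere convergence without subsequences

To prove (b) we must exclude thin numerical spikes whose position depends on $h$. We show that a spike at a typical point would have to originate at a Lebesgue point of $u_0$, and that Lebesgue points produce no spikes.

### Potentials

A *discrete solution* is a solution of (5) with values in $[-K,K]$. Its *potential* $U^n(\xi)$ is the continuous function with slope $\beta_i(z_i^n)$ on $I_i$ that satisfies
$$U^{n+1}(x_{i+1/2})=U^n(x_{i+1/2})-\tau G(z_i^n,z_{i+1}^n).$$
It exists by (5) and is unique up to one additive constant. We interpolate it linearly in time.

The next lemma is a discrete form of Sturm's principle that sign changes are never created. Related ideas appear in [3, 13].

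**Lemma 4.** *Let $U,V$ be potentials of discrete solutions $z,\zeta$ on the same mesh, and let $D=U-V$. Then $D^{n+1}=D^n\circ X^n$ for a nondecreasing map $X^n$ with $|X^n(\xi)-\xi|\le2h$.*

*Proof.* Let $w_i$ be the slope of $D^n$ on $I_i$. By (2), at time level $n$,
$$\lambda(z_i^+-\zeta_i^+)=p_iw_i,\qquad\lambda(z_i^--\zeta_i^-)=-p_i'w_i,$$
with $p_i,p_i'\ge0$ and $p_i+p_i'\le1$. A difference $\max(b,c)-\max(b',c')$ lies between $b-b'$ and $c-c'$. So $D^{n+1}(x_{i+1/2})$ lies between the values of $D^n$ at the ends of the interval
$$[x_{i+1/2}-p_ih,\ x_{i+1/2}+p'_{i+1}h].$$
It therefore equals $D^n(\xi_{i+1/2})$ for some $\xi_{i+1/2}$ in that interval. Since $p_i+p_i'\le1$, we have $\xi_{i-1/2}\le\xi_{i+1/2}$.

For $\xi\in I_i$, let $X^n(\xi)$ be the first point of $[\xi_{i-1/2},\xi_{i+1/2}]$ at which $D^n$ equals $D^{n+1}(\xi)$. This map is nondecreasing because $D^{n+1}$ is affine on $I_i$. ∎

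Iterating gives two consequences.

- **Comparison.** Every constant upper or lower bound on $D^0$ also holds for $D^n$.
- **Crossing.** Say that $D^0$ *crosses $c$ upwards* if $D^0(\xi)<c<D^0(\xi')$ for some $\xi<\xi'$. If $D^0$ does not cross $D^n(x_i)$ upwards, then $z_i^n\le\zeta_i^n$.

### Lebesgue points produce no spikes

Fix $t\in(0,T)$ and $\kappa\in(-K,K)\setminus\{0\}$, and let $N=\lfloor t/\tau\rfloor$. Given $x$, let $j=j(h)$ be any index with $x\in\overline{I_j}$.

Call $y$ *regular* if it is a Lebesgue point of $u_0$ and a continuity point of $\mu$. For a regular $y$ with $z_0(y)<\kappa$, and for $r>0$, let $\tilde z$ be the discrete solution with data
$$\tilde z_i^0=z_i^0\vee\kappa\ \text{ if }|x_i-y|\le r,\qquad\tilde z_i^0=\kappa\ \text{ otherwise}.$$
Let $\tilde U$ be its potential, and let $P^k$ be the potential of the constant solution $k$.

Let $g$ be the slope of $\tilde U-P^\kappa$ at time $0$. It vanishes for $|\xi-y|>r+h$. For small $r$ we have $\beta_i(\kappa)\ge u_0(y)$ whenever $|x_i-y|\le r$. Hence
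$$0\le g\le\frac1h\int_{I_i}|u_0-u_0(y)|\quad\text{on }I_i.\tag{10}$$

**Lemma 5.** *If $r=r_h\to0$ as $h\to0$, then $\tilde z_j^N\to\kappa$ for every $x$.*

*Proof.* Let $y_h$ be a cell boundary nearest to $y$. Normalise all potentials to vanish at $(y_h,0)$. By (10) and the Lebesgue property,
$$\sup_{\xi\ne y_h}\frac1{\xi-y_h}\int_{y_h}^\xi g\to0,\qquad\sup_{|\xi-y_h|\le Ch}g(\xi)\to0\quad\text{for each fixed }C.\tag{11}$$

By monotonicity, $\tilde z\ge\kappa$. Suppose the lemma fails. Put $k_\ell=\kappa+\ell\theta$, with $\theta>0$ so small that $\limsup\tilde z_j^N>k_4$ and $0\notin[\kappa,k_4]$. Constants below may depend on $\theta$.

*Step 1: the flux must be affine.* For $\kappa<k\le k_4$, define a continuous curve $\Gamma_k$ by
$$\int_y^{\Gamma_k(s)}\frac{\beta(\xi,k)-\beta(\xi,\kappa)}{k-\kappa}\,d\xi=s\operatorname{sgn}\kappa.\tag{12}$$
The function $P^k-P^\kappa$ increases in $\xi$, and its locally uniform limit vanishes exactly on this curve. By comparison, $\tilde U-P^\kappa\to0$ uniformly. So, at a fixed time $s$, the function $D=\tilde U-P^k$ stays bounded away from $0$ outside any neighbourhood of $\Gamma_k(s)$.

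The function $D^0$ decreases outside $|\xi-y|\le r_h+h$ and tends uniformly to $0$ inside. It therefore crosses upwards only levels of size $o(1)$. By the crossing property, for small $h$ we have $\tilde z\le k$ at time $s$ outside any given neighbourhood of $\Gamma_k(s)$.

It follows that $\Gamma_k(t)=x$ for every such $k$. The curves must also coincide on $[0,t]$. Otherwise, for small $h$, we would have $\tilde z\le k_4$ everywhere at some time $s\le t$, and hence at time $t$.

Thus the integral in (12) is independent of $k$ for every upper limit between $y$ and $x$. Differentiating, we find that $\beta(\xi,\cdot)$ is affine on $[\kappa,k_4]$ at every continuity point $\xi$ of $\mu$ strictly between $y$ and $x$.

*Step 2: raising the states changes the potential by $O(h)$.* Let $P^{k,l}$ be the potential of the discrete solution with data $k$ to the left of $y_h$ and $l$ to the right. We claim that, uniformly for $k,l\in[k_1,k_2]$,
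$$P^{k+\theta,\,l+\theta}(x_j,t^N)=P^{k,l}(x_j,t^N)+O(h).\tag{13}$$
Assume $\kappa>0$, so that $y<x$ and $G(b,c)=b$ for the states involved. For $\kappa<0$ we have $x<y$ and $G(b,c)=-c$, and the same proof applies with left and right exchanged.

Consider the cells from $y_h$ up to $I_j$. If $I_i\subset(y,x)$, put $\delta_i=C(\mu(x_{i+1/2})-\mu(x_{i-1/2}))$. For the boundedly many other cells put $\delta_i=C$. Then $\sum\delta_i=O(1)$, and for large $C$
$$|\beta_i-\beta(\xi,\cdot)|\le\delta_i\ \text{ on }[k_1,k_3],\quad\text{for a.e. }\xi\in I_i.\tag{14}$$
For a cell inside $(y,x)$ with increment of $\mu$ at most $\theta$, this follows from (3), since $\beta(\xi,\cdot)$ is affine on $[\kappa,k_4]$ with slope at most $M/\theta$. For every other cell it follows from $|\beta|\le M$. By (12) and (14), $P^{k_2}-P^{k_1}=O(h)$ at $(x_j,t^N)$.

It remains to bound
$$E=P^{k+\theta,\,l+\theta}-P^{k,l}-(P^{k_2}-P^{k_1}).$$
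Let $\zeta'\in[k_2,k_3]$ and $\zeta\in[k_1,k_2]$ be the discrete solutions belonging to the first two terms. By (14) and Step 1, the slope of $E^n$ on $I_i$ is
$$\beta_i(\zeta_i')-\beta_i(\zeta_i+\theta)+e_i^n,\qquad|e_i^n|\le4\delta_i.$$
Write $E^n_{i+1/2}=E^n(x_{i+1/2})$. By (2), for some $p=p_i^n\in[0,1]$,
$$E^{n+1}_{i+1/2}=E^n_{i+1/2}-\tau(\zeta_i'-\zeta_i-\theta)=(1-p)E^n_{i+1/2}+p\big(E^n_{i-1/2}+he_i^n\big).$$
We have $\zeta'=\zeta+\theta$ at time $0$, and also at all times to the left of $y_h$. In particular $E^n(y_h)=0$. Induction on $n$ gives
$$|E^n_{i+1/2}|\le4h\sum_{y_h<x_{i'}\le x_i}\delta_{i'}=O(h),$$
which proves (13).

*Step 3: contradiction.* Replace $\tilde z^0$ by $\tilde z^0\vee k_1$. This only increases $\tilde z$, and the initial slope of $\tilde U-P^{k_1}$ now lies in $[0,g]$. By (2) and (11), for small $h$,
$$P^{k_2,k_1}\le\tilde U\le P^{k_1,k_2}$$
at time $0$, and hence at all times. By continuity in $(k,l)$, there are $k,l\in[k_1,k_2]$ with $P^{k,l}=\tilde U$ at $(x_j,t^N)$.

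Put $D=\tilde U-P^{k+\theta,\,l+\theta}$. By (13), $|D^N(x_j)|\le Ch$. The slope of $D^0$ is at most $g-\lambda\theta$. So (11) shows that, for small $h$,

- $D^0(\xi)/(\xi-y_h)\le-\lambda\theta/2$ for all $\xi\ne y_h$;
- $D^0$ decreases on $|\xi-y_h|\le2Ch/(\lambda\theta)$.

Hence $D^0$ crosses no level in $[-Ch,Ch]$ upwards. The crossing property gives $\tilde z_j^N\le k_3$ for all small $h$, a contradiction. ∎

### Proof of (b)

We show that
$$\limsup_{h\to0}z_j^N\le\kappa\quad\text{for a.e. }x\text{ with }z(x,t)<\kappa.\tag{15}$$

Normalise all potentials to vanish at $(0,0)$, and let $U$ be the potential of $z^h$. The functions $U-P^\kappa$ are uniformly Lipschitz. By (a), their gradients converge in $L^1_{\rm loc}$ to $(u-\beta(\cdot,\kappa),\,|\kappa|-|z|)$. They therefore converge locally uniformly to a Lipschitz function $W$, and $W_x(\cdot,s)=u(\cdot,s)-\beta(\cdot,\kappa)$ for every $s$.

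*Level paths.* Let $D$ be a difference of two potentials. Start from a point at time $t^N$, apply $X^{N-1},\dots,X^0$ in turn, and interpolate linearly. Keep the path constant on $[t^N,t]$. This path has speed at most $2/\lambda$, and $D$ is constant along it up to $O(h)$. Its foot at time $0$ is a nondecreasing function of the starting point.

Take $D=U-P^\kappa$. By Helly's theorem, along some sequence of meshes the feet converge pointwise to a nondecreasing function $Y$. By the Arzelà–Ascoli theorem, each $(x,t)$ is joined to $(Y(x),0)$ by a continuous path, parametrised by time, on which $W$ is constant. In particular
$$W(x,t)=W(Y(x),0).\tag{16}$$
These are statements about $W$ alone, and the chosen sequence plays no further role.

*Typical points.* The set $Z$ of nonregular points is null, so its Lipschitz image $W(Z,0)$ is null. By the one-dimensional area formula, a Lipschitz function has derivative $0$ almost everywhere on the preimage of a null set. So, for almost every $x$ with $z(x,t)<\kappa$,

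- $W_x(x,t)$ exists and is negative;
- $Y$ is differentiable at $x$;
- $y=Y(x)$ is regular.

Fix such an $x$. The chain rule in (16) gives $W_x(y,0)<0$, that is, $z_0(y)<\kappa$. There are also $c,c'>0$ such that, for small $r$,
$$|Y(x\pm cr)-y|\le r/2,\qquad|W(x\pm cr,t)-W(x,t)|\ge c'r.\tag{17}$$

*Localisation.* Define $\tilde z$ from this $y$ and $r$ as above, and put $D=U-\tilde U$. By (10) and comparison, $\sup|\tilde U-P^\kappa|=o(r)$ as $r\to0$, uniformly for $h\le r$.

Fix a small $r$ and take $h$ small enough. Along every level path of $D$ starting in $I_j$ we then have $|W-W(x,t)|<c'r$. By (17), such a path cannot meet the level paths of $W$ from $(x\pm cr,t)$. It starts between them, so its foot lies in $[y-r/2,y+r/2]$.

On that interval $z^h(\cdot,0)\le\tilde z^0$, so $D^0$ is nonincreasing there. By Lemma 4, $D^N$ is nonincreasing on $I_j$. This means that $z_j^N\le\tilde z_j^N$.

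This inequality holds for each small $r$ and all $h<h_0(r)$. Let $r=r_h\to0$ slowly enough that $h<h_0(r_h)$. Lemma 5 now gives (15).

*Conclusion.* Letting $\kappa$ run through the nonzero rationals in $(-K,K)$ gives $\limsup z_j^N\le z(x,t)$ for almost every $x$. The reflection $(x,u)\mapsto(-x,-u)$, with flux $A(-u,-x)$, preserves the hypotheses and the scheme. It gives the corresponding bound on the lower limit.

By (4), $u^h(x,t)\to u(x,t)$ for every $t\in(0,T)$ and almost every $x$. The exceptional subset of $\Pi_T$ is Lebesgue measurable, because $u^h(x,t)$ is Borel in $(h,x,t)$ and projections of Borel sets are measurable. By Fubini's theorem it is null. ∎

## 5. Two remarks on the hypotheses

**Part (a) does not need BV.** Sections 2 and 3 use (H2) and (H4) only through (4) and the boundedness of $u_M$. So (a) holds under (H1) and (H3) whenever $u_M$ is bounded and, for each $K$, (4) holds at almost every $x$.

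**The constant $K$ must also bound the discrete data.** In [8] one takes $K=\sup_xA(u_0(x),x)$, and the bound $A(u_j^0,x_j)\le K$ is treated as automatic. It is automatic for the point values used in [9], but not for cell averages.

For a counterexample, let $A=|u|$ for $x\le0$ and $A=(1-u)^++4((u-1)^+)^2$ for $x>0$. Let $u_0=u_M=\mathbf 1_{x>0}$. That choice of $K$ gives $K=0$ and $M=L=1$, and so would allow $\lambda=1$. But $u^0_0=1/2$, and $w_n=u_n^n-1$ satisfies $w_1=1/2$ and $w_{n+1}=4w_n^2$. Thus $w_n=2^{2^{n-1}-2}$, and $(u^h)$ is unbounded in $L^1_{\rm loc}(\Pi_T)$.

Whenever the bound used in [8] does hold, our CFL condition is exactly the one in [8].

## References

1. Adimurthi, J. Jaffré, G. D. Veerappa Gowda, Godunov-type methods for conservation laws with a flux function discontinuous in space, *SIAM J. Numer. Anal.* 42 (2004), 179–208.
2. E. Audusse, B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, *Proc. Roy. Soc. Edinburgh A* 135 (2005), 253–265.
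3. S. Bianchini, E. Marconi, On the structure of $L^\infty$-entropy solutions to scalar conservation laws in one-space dimension, *Arch. Ration. Mech. Anal.* 226 (2017), 441–493.
4. R. Botchorishvili, B. Perthame, A. Vasseur, Equilibrium schemes for scalar conservation laws with stiff sources, *Math. Comp.* 72 (2003), 131–157.
5. F. Bouchut, B. Perthame, Kružkov's estimates for scalar conservation laws revisited, *Trans. Amer. Math. Soc.* 350 (1998), 2847–2870.
6. M. G. Crandall, A. Majda, Monotone difference approximations for scalar conservation laws, *Math. Comp.* 34 (1980), 1–21.
7. R. Eymard, T. Gallouët, R. Herbin, Finite volume methods, in *Handbook of Numerical Analysis* VII, North-Holland, 2000.
8. S. S. Ghoshal, A. Jana, J. D. Towers, Convergence of a Godunov scheme to an Audusse–Perthame adapted entropy solution for conservation laws with BV spatial flux, *Numer. Math.* 146 (2020); arXiv:2003.10321. Numbering and comments here refer to the arXiv version of March 2020.
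9. S. S. Ghoshal, J. D. Towers, G. Vaidya, Convergence of a Godunov scheme for degenerate conservation laws with BV spatial flux and a study of Panov type fluxes, arXiv:2011.10946.
10. S. S. Ghoshal, J. D. Towers, G. Vaidya, A Godunov type scheme and error estimates for multidimensional scalar conservation laws with Panov-type discontinuous flux, arXiv:2103.05602.
11. S. N. Kružkov, First order quasilinear equations in several independent variables, *Math. USSR Sb.* 10 (1970), 217–243.
12. N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, *USSR Comput. Math. Math. Phys.* 16 (1976), 105–119.
13. P. G. LeFloch, J.-G. Liu, Generalized monotone schemes, discrete paths of extrema, and discrete entropy conditions, *Math. Comp.* 68 (1999), 1025–1055.
14. E. Yu. Panov, On existence and uniqueness of entropy solutions to the Cauchy problem for a conservation law with discontinuous flux, *J. Hyperbolic Differ. Equ.* 6 (2009), 525–548.
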